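# Optimality of the coordinate-wise median without anonymity beyond the plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A mechanism is a map $f:(\mathbb R^d)^n\to\mathbb R^d$; all mechanisms here are deterministic. It is *strategyproof* (SP) if $|f(x)-x_i|\le|f(x_i',x_{-i})-x_i|$ for all $x,i,x_i'$, where $|\cdot|$ is the Euclidean norm. Let $\mathrm{AR}_p(f)$ be its worst-case approximation ratio for the social cost $(\sum_i|z-x_i|^p)^{1/p}$, and let $\mathrm{AR}=\mathrm{AR}_1$. CM denotes the coordinate-wise median.

### Previous results

- Goel and Hann-Caruthers [GH] proved that for $d=2$ and odd $n$, CM minimizes $\mathrm{AR}_p$ among **anonymous** SP mechanisms.
- Gravin and Jia [GJ] proved $\mathrm{AR}(\mathrm{CM})\le\sqrt{6\sqrt3-8}$ in every dimension.
- For $d=2$, Chan, Lin and Wang [CLW] and Hastings [H] proved $\mathrm{AR}_p(\mathrm{CM})\le\max(\sqrt2,2^{1-1/p})$.
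- Jia [J] proved that CM minimizes AR among **anonymous** SP mechanisms for all $n\ge3$ and all $d$, using a rigidity theorem for anonymous rules. Without anonymity, Jia proved optimality **in the limit $n\to\infty$**, and showed that exact optimality fails for $n=4$, $d\ge3$.
- Concurrent work reported in [J, §1.3] removes anonymity at fixed population size, but **only in the plane**.

These results leave open whether a non-anonymous mechanism can beat CM for a fixed odd $n$ when $d\ge3$.

### New results

**Theorem 1.** Let $n=2m+1\ge5$, and suppose that either

- (a) $n\le21$ and $d$ is arbitrary, or
- (b) $n\ge23$ and $d\ge3300\,n$.

Then $\mathrm{AR}(f)\ge\mathrm{AR}(\mathrm{CM})$ for **every** SP mechanism $f$. In case (b) the optimal ratio is exactly $\sqrt{1+\kappa^2}$, where
$$\kappa=\max_{b\in\{0,\dots,m\}}\frac{m-b+\sqrt{b(m+1+b)}}{\sqrt{(m+1)(m+1+b)}}.\tag{1}$$

In particular, for every odd $n\ge5$, CM has the best possible dimension-free guarantee.

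The main tool is a rigidity theorem that assumes no symmetry among the agents. Call $f$ *normalized* if it is continuous and SP, and $f(a+tx_1,\dots,a+tx_n)=a+tf(x)$ for all $a\in\mathbb R^d$ and $t\ge0$. Call a coalition *powerless* if the outcome is $a$ whenever everyone outside it reports $a$.

**Theorem 2.** Let $n\ge3$ and $d\ge1$. Let $f$ be a normalized mechanism in which every pair of agents is powerless. Then there are an orthonormal basis $e_1,\dots,e_d$ and normalized mechanisms $g_1,\dots,g_d$ on the line such that
$$f(x)=\sum_k g_k(\langle x_1,e_k\rangle,\dots,\langle x_n,e_k\rangle)\,e_k.$$

Theorem 2 also removes anonymity from the theorem of [GH] for all finite $p$.

**Corollary 3.** For $d=2$, odd $n\ge5$ and $1\le p<\infty$, CM minimizes $\mathrm{AR}_p$ among all SP mechanisms.

I know the concurrent planar work only through [J], so I claim no priority for Corollary 3. For $d\ge3$, I do not settle $n=3$, or odd $n\ge23$ with $d<3300n$. The constant 3300 is not optimized.

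## 2. Preliminaries

We use the following theorem, due to Peters, van der Stel and Storcken [PSS] for $d=2$ and to Jia [J] for all $d$: *an SP mechanism is continuous if and only if its range is convex.* A mechanism with finite ratio is unanimous, so it is onto and therefore continuous.

We also use some standard facts about a continuous SP mechanism.

- The map $f(\cdot,x_{-i})$ continuously selects a nearest point of the closed set $f(\mathbb R^d,x_{-i})$, called agent $i$'s *menu*. Nearest points are therefore unique, and the menu is convex by the Bunt–Motzkin theorem. So $f(\cdot,x_{-i})$ is a convex projection. It is 1-Lipschitz and is the gradient of a convex function.
- If $f(x)=z$, replacing $x_i$ by $z+t(x_i-z)$ with $t\ge0$ preserves the outcome.
- *Merging* a group of agents, by giving them one common report, yields an SP mechanism. To see this, change their reports one at a time.

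The following reduction appears in [J]. We include a proof to make clear that it does not use anonymity.

**Lemma 4.** If $f$ is SP with finite $\mathrm{AR}_p(f)$, then some normalized $g$ has $\mathrm{AR}_p(g)\le\mathrm{AR}_p(f)$.

*Proof.* Write $a+u$ for the profile $(a+u_i)_i$. The sets $Z_a=\{u:f(a+u)=a\}$ are cones containing $0$, and $a\mapsto Z_a$ has closed graph. So $a\mapsto\operatorname{dist}(u,Z_a)$ is lower semicontinuous. By Baire's theorem, some $a$ is a continuity point for a countable dense set of $u$, and hence for all $u$.

Let $g$ be a locally uniform subsequential limit of $f_t(x)=(f(a+tx)-a)/t$ as $t\downarrow0$. It is continuous and SP, and its ratio is at most that of $f$.

Since $x-f_t(x)\in Z_{a+tf_t(x)}$, we get $x-g(x)\in Z_a$. Conversely, given $u\in Z_a$ and $c\in\mathbb R^d$, choose $u_t\in Z_{a+tc}$ tending to $u$. Then $f_t(c+u_t)=c$, so $g(c+u)=c$. Thus $g(x)=c$ if and only if $x-c\in Z_a$, and $g$ is normalized. ∎

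## 3. Proof of Theorem 2

Say that a unit vector $e$ *splits* $f$ if $\langle e,f(x)\rangle$ depends only on the heights $\langle e,x_i\rangle$. The resulting mechanism on the line is the *factor*. We will find a splitting direction after merging the agents into three groups, and then undo the merging.

### 3.1 Linear identities

Let $f$ be normalized, and put $A_i=D_{x_i}f$. Almost everywhere, $A_i$ is symmetric and
$$A_i\succeq0,\qquad \sum_iA_i=I,\qquad A_i(x_i-f)=0.$$
Higher derivatives are taken in the sense of distributions, and identities between derivatives hold in that sense. Symmetry of the $A_i$ implies that
$$\partial_{x_{i_1},a_1}\cdots\partial_{x_{i_r},a_r}f_{a_0}\quad\text{is symmetric in the coordinate indices }a_0,\dots,a_r.\tag{2}$$

Fix $i$ and regard $A_i$ as a function of the differences $y_j=x_j-x_i$, $j\ne i$. Let $R_j$ be the substitution $y_j\mapsto-y_j$. In the mechanism with $i$ and $j$ merged, let $B_{ij}$ be the derivative with respect to their common report. It is a function of $(y_k)_{k\ne i,j}$.

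**Lemma 5.** For distinct $i,j,k$:

1. $A_i$ is invariant under $y_j\mapsto ty_j$ for $t>0$.
2. $A_i\preceq B_{ij}$.
3. $\partial_{y_j}\partial_{y_k}(A_i+A_i\circ R_j)=0$.

*Proof.* For part 1, the locally Lipschitz function $\psi=\frac12|x_j-f|^2$ satisfies
$$\nabla_{x_j}\psi=x_j-f,\qquad\nabla_{x_i}\psi=-A_i(x_j-f)=-A_iy_j.$$
Equality of mixed derivatives gives $D_{y_j}(A_iy_j)=A_i$. By (2), this says $(y_j\cdot\partial_{y_j})A_i=0$.

For part 2, set $x_i=a$ and $x_j=a+\varepsilon y_j$. The derivative of $f$ in $a$ is $A_i+A_j\succeq A_i$. By part 1, the right side does not depend on $\varepsilon$. As $\varepsilon\downarrow0$, the left side tends to $B_{ij}$ in distributions.

For part 3, write $y=y_j$ and $v=y_k$. Let $u$ be an entry of $A_i$, and let $q=\partial_{y,a}\partial_{v,b}u$. By (2) and part 1,
$$(v\cdot\partial_y)q=\partial_{y,a}\partial_{y,b}(v\cdot\partial_vu)=0.$$
Likewise $(y\cdot\partial_v)q=0$. So $q$ is invariant under the rotations
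$$(y,v)\mapsto(y\cos\theta+v\sin\theta,\ v\cos\theta-y\sin\theta).$$

By (2), $q$ also satisfies John's equations $\partial_{y,r}\partial_{v,s}q=\partial_{y,s}\partial_{v,r}q$. For any smooth solution of these equations, the function
$$U(\xi,\eta)=q\big((\xi_1+\eta_1)y+(\xi_2+\eta_2)v,\ (\eta_2-\xi_2)y+(\xi_1-\eta_1)v\big)$$
on $\mathbb R^2\times\mathbb R^2$ satisfies $\Delta_\xi U=\Delta_\eta U$. Ásgeirsson's mean value theorem [CH] states that $U(\cdot,0)$ and $U(0,\cdot)$ then have equal means over the unit circle. By mollification, this identity extends to distributional solutions $q$. For our rotation-invariant $q$ it reads $q(y,v)=q(y,-v)$. Rotating by $\pi$ shows that $q$ is even in $y$, which is part 3. ∎

### 3.2 Menus are centrally symmetric

If $S$ is powerless, the Lipschitz property gives
$$|f(x)|\le\sum_{k\notin S}|x_k|.\tag{3}$$

**Lemma 6.** Under the hypotheses of Theorem 2, every menu is compact and centrally symmetric.

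*Proof.* Compactness follows from (3). Consider the menu of agent $n$, and let $j<n$. Take differences relative to $x_j$, and write $y'=(y_k)_{k\ne j,n}$. By Lemma 5, there are bounded functions $\alpha,\beta$ with
$$0\preceq A_j+A_j\circ R_n=\alpha(y_n)+\beta(y')\preceq2B_{jn}(y').$$

Average $\operatorname{tr}B_{jn}$, with the merged report ranging over a ball of radius $T$ and the other reports over the unit ball. By (3) and the divergence theorem, the average is $O(1/T)$. So $\operatorname{tr}B_{jn}$ has essential infimum $0$, which forces $\alpha$ to be constant. Hence $A_j+A_j\circ R_n$ does not depend on $y_n$.

Now let $x=(x_1,\dots,x_{n-1})$. For almost every $(x,v)$, the function $\langle v,\cdot\rangle$ has a unique maximizer $z(x,v)$ on the menu, and $z(x,v)=\lim_{T\to\infty}f(x,Tv)$. By Lemma 5(1),
$$D_{x_j}z(x,v)=\lim_{T\to\infty}A_j(y',v-x_j/T)=A_j(y',v).$$
Therefore $z(x,v)+z(x,-v)=c(x)+c'(v)$ for some functions $c,c'$. Since $|z(x,v)|\le\sum_j|x_j|$, taking $x$ near $0$ shows that $c'$ is constant.

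So for almost every $x$, the odd part of the menu's support function is linear. By continuity this holds for every $x$, and it is equivalent to central symmetry. ∎

### 3.3 Finding one axis

**Lemma 7.** Under the hypotheses of Theorem 2 with $d\ge2$, the agents can be merged into three groups so that the merged mechanism has a splitting direction with a non-dictatorial factor.

*Proof.* Take a minimal coalition $S$ that is not powerless, and take $i\in S$. Then $3\le|S|<n$. Let $F(y,v)$ be the outcome when $S\setminus\{i\}$ reports $y$, agent $i$ reports $v$, and everyone else reports $0$. Then $F\not\equiv0$, and (3) gives $|F(y,v)|\le\min(|y|,|v|)$.

Let $O(y)=F(y,\mathbb R^d)$, with support function $h(y,\cdot)$. This set contains $0$. By Lemma 6 it is compact and centrally symmetric.

The map $F(\cdot,Tv)$ is the projection onto $T\,F(\mathbb R^d,v)$. As $T\to\infty$, it converges to the projection $P_v$ onto a closed convex cone. The point $P_vy$ maximizes $\langle v,\cdot\rangle$ on $O(y)$, and $P_vy\perp y-P_vy$. Exposed points are dense among extreme points (Straszewicz), so
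$$\text{every extreme point of $O(y)$ lies on the sphere with diameter $[0,y]$.}\tag{4}$$
If $y\in O(y)$, the center of $O(y)$ must therefore be $y/2$, since no other translate of $[0,y]$ fits in the ball.

*Step 1: $F$ and $h$ are symmetric in their two arguments.* By Lemma 5(1) for the three-group mechanism, the partial derivatives of $F$ have the form
$$F_y+F_v=M(y,v),\qquad F_y=M_2(y,v-y),\qquad F_v=M_3(y-v,v).$$
Here each of $M,M_2,M_3$ is invariant under positive scaling of either argument. Thus
$$M(y,v)=M_2(y,v-y/T)+T^{-1}D_v[F(y,Tv)].$$
Since $|F(y,Tv)|\le|y|$, letting $T\to\infty$ gives $M=M_2=D_y(P_vy)$. The same argument with the roles exchanged gives $M=M_3$. Hence
$$M(y,v)=M(y,v-y)+M(y-v,v).$$
Substituting $y-v$ for $v$ gives
$$M(y,y-v)=M(y,-v)+M(v,y-v).$$

By central symmetry, $P_vy+P_{-v}y$ is almost everywhere a function of $y$ alone, and therefore so is $M(y,v)+M(y,-v)$. Subtracting the last two displays now yields $M(y-v,v)=M(v,y-v)$. So $M$ is symmetric in its arguments. By Euler's identity,
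$$F(y,v)=M(y,v-y)y+M(y-v,v)v,\qquad h(y,v)=\langle v,M(y,v)y\rangle.$$
Both functions are therefore symmetric almost everywhere, and everywhere by continuity.

*Step 2: $O(w)=[0,w]$ for some unit vector $w$.* Let $z\in O(y)$. Then $F(y,z)=z$, so $F(z,z)=z$ and $z\in O(z)$. If $v\perp O(y)$, then $F(y,z\pm v)=z$. Hence $F(z,z\pm v)=z$, which gives $v\perp O(z)$. Thus
$$\operatorname{span}O(z)\subseteq\operatorname{span}O(y).$$

Choose $y$ so that $O(y)$ has the least positive dimension. Replacing $y$ by a nonzero point of $O(y)$, we may assume $y\in O(y)$. Let $z\ne0$ be an extreme point of $O(y)$. By minimality, $O(z)$ and $O(y)$ have the same span.

By (4), $y-z\perp z$. Since $F(z,y)=F(y,z)=z$, the functional $\langle y-z,\cdot\rangle$ is nonpositive on $O(z)$. It vanishes at the center $z/2$, so it vanishes on all of $O(z)$. But $y-z$ lies in the span of $O(z)$, so $z=y$. Hence $O(y)=[0,y]$, and we rescale.

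*Step 3: $w$ splits.* Let $\pi$ be the orthogonal projection onto $w^\perp$. Fix $y$ of height $s=\langle w,y\rangle>0$, and a countable dense set $Y\ni y$. For almost every $v\in w^\perp$, the face of $O(y')$ in direction $v$ lies on a line parallel to $w$, for every $y'\in Y$. This holds because the support function of $\pi O(y')$ is differentiable almost everywhere.

For such $v$, let $P^\pm$ be locally uniform subsequential limits of $P_{v\pm\varepsilon w}$ as $\varepsilon\downarrow0$. Both points $P^\pm y'$ lie in that face. So $P^+-P^-$ is a continuous, positively homogeneous gradient field that is everywhere parallel to $w$. Such a field depends only on height. Since $P^+w=w$ and $P^-w=0$, we obtain
$$P^+y-P^-y=sw.$$

Both points lie on the sphere in (4), whose center has height $s/2$. Their heights are therefore $s$ and $0$, and the face is exactly the chord between them. Taking the closed convex hull over $v$ gives
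$$O(y)\supseteq\pi O(y)+[0,s]w.$$
The central symmetry of $O(y)$ exchanges the faces in directions $\pm v$, so its center has height $s/2$. Also $h(y,w)=h(w,y)=s$. So all heights in $O(y)$ lie in $[0,s]$, and the inclusion is an equality.

It follows that $h(-w,y)=h(y,-w)=0$ whenever $\langle w,y\rangle>0$. So $O(-w)$ lies on the ray through $-w$, and (4) leaves two cases.

- If $O(-w)=\{0\}$, then $h(y,\pm w)=0$ for every $y$ of nonpositive height, so $O(y)\subseteq w^\perp$ for those $y$.
- If $O(-w)=[0,-w]$, the argument above applies to $-w$ as well. At height zero we again have $h(y,\pm w)=0$.

In both cases, $O(y)$ is the product of a subset of $w^\perp$ and an interval that depends only on the height of $y$. Since $F(y,\cdot)$ is the projection onto $O(y)$, the vector $w$ splits. The factor maps $(0,s,t)$ to $\min(s,t)$ for $s,t>0$, so it is non-dictatorial. ∎

### 3.4 Undoing the merging

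**Lemma 8.** Let $f$ be normalized. Suppose that $e$ splits the mechanism obtained by merging agents 1 and 2, with non-dictatorial factor $g$. Then $e$ splits $f$, with a non-dictatorial factor.

*Proof.* Write $t_i=\langle e,x_i\rangle$ and $\varphi=\langle e,f\rangle$. The map $g(\cdot,0,\dots,0)$ is a projection onto a proper closed convex cone in $\mathbb R$. Replacing $e$ by $-e$ if necessary, assume that it vanishes on $[0,\infty)$. By monotonicity, $g(\cdot,t_3,\dots,t_n)$ then projects onto an interval bounded above by $\max_{k\ge3}t_k$. Lemma 5(2) gives
$$\nabla_{x_1}\varphi=A_1e=0\qquad\text{where }t_1>\max_{k\ge3}t_k.\tag{5}$$

*Step 1: $\partial_{x_1}\partial_{x_2}\varphi$ is a scalar distribution times $ee^{\mathsf T}$.* Put $y_k=x_k-x_1$, and integrate $D_{y_2}(A_1e)$ against any test function of $y_2$. This gives a bounded symmetric matrix function $Y(y_3,\dots,y_n)$. For each $k\ge3$, (2) and Lemma 5 show that:

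- $\partial_{y_k}Y$ is a symmetric 3-tensor;
- $(y_k\cdot\partial_{y_k})Y=0$;
- $Y+Y\circ R_k$ does not depend on $y_k$.

Divide the domain into regions according to the signs of the $\langle e,y_k\rangle$. We claim that on each region, $Y$ is a constant multiple of $ee^{\mathsf T}$. By (5), this holds on the all-negative region.

Suppose it holds on one region, and flip the $k$th sign. By the third property, $Y$ does not depend on $y_k$ in the new region. Let $J$ be its jump across $\langle e,y_k\rangle=0$. By the first property, $e\otimes J$ is symmetric, so $J=\gamma\,ee^{\mathsf T}$ for a scalar function $\gamma$. For $l\ne k$, the first property makes $\nabla_{y_l}\gamma$ parallel to $e$, and the second makes it orthogonal to $y_l$. As $\langle e,y_l\rangle\ne0$ in the region, $\gamma$ is constant. This proves the claim, and with it Step 1.

*Step 2: $\varphi$ depends on $x_1,x_2$ only through $t_1,t_2$.* Fix $x_3,\dots,x_n$, and write $g(t)=g(t,t_3,\dots,t_n)$. By Step 1 and continuity,
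$$\varphi(x_1,x_2)=\varphi(t_1e,t_2e)+\chi_1(x_1)+\chi_2(x_2),$$
where $\chi_1,\chi_2$ vanish on $\mathbb Re$. Setting $x_1=x_2$ gives $\chi_2=-\chi_1$. So for $u\perp e$,
$$\varphi(te+u,te)=g(t)+\chi_1(te+u),\qquad\varphi(te,te+u)=g(t)-\chi_1(te+u).$$
Both functions are nondecreasing and 1-Lipschitz in $t$, because $0\preceq A_1+A_2\preceq I$. Since $g'\in\{0,1\}$ almost everywhere, $\chi_1(te+u)$ is constant in $t$. By (5), it vanishes for large $t$. Hence $\chi_1=\chi_2=0$.

*Step 3: the other agents.* Let $k\ge3$ and $u\perp e$. By (2) and Step 2,
$$\nabla_{x_1}(u\cdot\partial_{x_k})\varphi=\nabla_{x_k}(u\cdot\partial_{x_1})\varphi=0.$$
So the change in $\varphi$ caused by adding $u$ to $x_k$ does not depend on $x_1$. It is zero when $x_1=x_2$, hence always.

Thus $e$ splits $f$. If the factor were dictatorial, $g$ would be too. ∎

**Proof of Theorem 2.** The case $d=1$ is trivial. Otherwise, Lemma 7 and repeated use of Lemma 8 give a direction $e$ that splits $f$. Since the $A_i$ are symmetric, the $e^\perp$-component of $f$ depends only on the $e^\perp$-components of the reports. It is a normalized mechanism on $e^\perp$ in which pairs are powerless. Induct on $d$. ∎

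## 4. The ratio of the median

Let $n=2m+1\ge5$. Define
$$\kappa=\max\left\{\frac{\sum_i\sqrt{s_i}}{\sum_i\sqrt{1-s_i}}:\ s\in[0,1]^n,\ \sum_is_i\le m\right\},\tag{6}$$
and put
$$\rho=\sqrt{1+\kappa^2},\qquad\phi(s)=\sqrt s-\kappa\sqrt{1-s}.$$
Lemma 10 will show that (6) agrees with (1) for $m\ge11$. By Cauchy–Schwarz,
$$r-\rho\sqrt{(r-\sqrt s)^2+1-s}\le\phi(s),\quad\text{with equality at }r=\sqrt s+\frac{\sqrt{1-s}}{\kappa}.\tag{7}$$

The first bound below is a finite-$n$ form of the argument of [GJ].

**Lemma 9.** In every dimension, $\mathrm{AR}(\mathrm{CM})\le\rho$. Moreover $\kappa<1.2$, and $\kappa<1.1$ if $m\le10$.

*Proof.* Take a profile at which CM is not optimal. After translating, reflecting and scaling, the median is $0$ and an optimal point $o$ is a unit vector with nonnegative coordinates. Put $s_i=\sum_{k:\,x_{ik}>0}o_k^2$. Then $\sum_is_i\le m$ and $\langle x_i,o\rangle\le|x_i|\sqrt{s_i}$. By (7) and (6),
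$$\sum_i\big(|x_i|-\rho|x_i-o|\big)\le\sum_i\phi(s_i)\le0.$$

For $K\ge1.1$, the function $K(1-c^2)^{-1/2}+(1+c)^{-1}$ is convex on $[0,1)$. Its tangent at $c=0.38$ has positive slope and intercept at least $\lambda=0.898K+0.924$. So the function is at least $\lambda$. Put $c=\sqrt{s_i}$, multiply by $1-s_i$, and sum:
$$\sum_i\sqrt{s_i}-K\sum_i\sqrt{1-s_i}\le n-\lambda(m+1).$$
For $K=1.2$ we have $\lambda>2$, so the right side is negative. For $K=1.1$ we have $\lambda>21/11$, so it is negative when $m\le10$. ∎

**Lemma 10.** Let $m\ge11$ and $\eta=1/40$. For some integer $b$ with $2\le b\le m-1$, the maximum in (6) is attained by a vector with $m-b$ entries equal to $1$ and $N=m+1+b$ entries equal to $\sigma=b/N$. Moreover $4/43<\sigma<1/2$, and
$$\tau:=\kappa\sqrt{\frac{\sigma}{1-\sigma}}\ \ge\ \eta+\frac{2+\eta}{3b}.\tag{8}$$

*Proof.* Vectors of this shape have the values listed in (1). The choice $b=2$ shows that $\kappa>1$.

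A maximizer $s$ of (6) also maximizes $\sum_i\phi(s_i)$, and it has $\sum_is_i=m$. It has a fractional entry, because $\kappa>1$. It then has no zero entry, because $\phi'(0^+)=\infty$. All fractional entries have the same value of $\phi'$. Since $\phi'$ is strictly convex, they take at most two values.

Suppose they take two values $\sigma<t$. Then $\phi''(t)>0$, so $t$ occurs only once and $\sigma$ occurs at least $m+1$ times. The second-order condition gives
$$(m+1)\phi''(t)\le-\phi''(\sigma).\tag{9}$$
With $u=1-t$, the equation $\phi'(\sigma)=\phi'(t)$ rearranges to
$$\kappa=\sqrt{\frac u\sigma}\cdot\frac{\sqrt{1-\sigma}\,(\sqrt u+\sqrt{1-\sigma})}{\sqrt{1-u}\,(\sqrt\sigma+\sqrt{1-u})}.$$
Hence $\sigma<u\le\kappa^2\sigma$. For $r\in[\sigma,t]$ and $r'=\sigma+t-r$, it follows that $1-r'\le\kappa^2r$ and $r'\le1-r$. Since $\phi'''(r)=\frac38\big(r^{-5/2}+\kappa(1-r)^{-5/2}\big)$, we get $\phi'''(r)\le\kappa^4\phi'''(r')$. Therefore
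$$-\phi''(\sigma)=\int_\sigma^t\frac{t-r}{t-\sigma}\,\phi'''(r)\,dr\le\kappa^4\int_\sigma^t\frac{r-\sigma}{t-\sigma}\,\phi'''(r)\,dr=\kappa^4\phi''(t).$$
This contradicts (9), because $\kappa^4<3$. So $s$ has the stated shape. Also $b\le m-1$, because $b=m$ gives a value below $1$.

Put $\ell=m+1$ and $x=b/\ell$. The value in (1) is
$$\sqrt x+\frac{1-1/\ell-x}{\sqrt{1+x}}.$$
Its derivative in $x$ is positive when $3x^2+6x<1$, and in particular on $(0,2/13]$. So the optimal $b$ satisfies $(b+1)/\ell>2/13$. This gives $b\ge2$ for $\ell\ge13$. For $\ell=12$, the values at $b=1$ and $b=2$ are $1.089\ldots$ and $1.102\ldots$, so again $b\ge2$. Thus $x>4/39$, which means $\sigma>4/43$. Clearly $\sigma<1/2$.

Finally, $\tau=\kappa\sqrt x$. If $b\ge3$, then $\tau>\sqrt{3/26}>1/4$, which gives (8). If $b=2$, then $12\le\ell\le19$. Evaluating these eight cases gives $\tau>0.365$, with the minimum at $\ell=19$, while (8) requires $0.3625$. ∎

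## 5. Proof of Theorem 1

For $d=1$ the median has ratio $1$, so let $d\ge2$. By Lemmas 4 and 9, we need only consider normalized $f$ with $\mathrm{AR}(f)<\rho$.

Suppose some pair is not powerless. Moving both of its reports to the outcome gives a profile with $n-2$ agents at one point, and with the pair and the facility at another. This profile has ratio $(n-2)/2$, which exceeds $\rho$ by Lemma 9. So all pairs are powerless, and Theorem 2 gives a basis $(e_k)$ and factors $(g_k)$.

Each $g_k$ is nondecreasing in every report. For $L\subseteq[n]$, the map $t\mapsto g_k(t\mathbf 1_L)$ is a projection onto a cone. So $g_k(\epsilon\mathbf 1_L)\in\{0,\epsilon\}$ for $\epsilon=\pm1$.

### Case (a)

Let $T$ be a smallest set such that $g_k(\epsilon\mathbf 1_T)=\epsilon$ for some $k$ and some $\epsilon=\pm1$. Then $|T|\ge3$. If $|T|>m$, monotonicity shows that every $g_k$ is the median, so $\mathrm{AR}(f)=\mathrm{AR}(\mathrm{CM})$.

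Otherwise, choose $l\ne k$ and $t>0$. Put the agents outside $T$ at $-\epsilon e_k$. Split $T$ into two nonempty parts, placed at $te_l$ and $-te_l$. Coordinate $k$ of the outcome is $0$ by the choice of $T$. Coordinate $l$ is $0$ by minimality and monotonicity. So the outcome is $0$. Comparing it with $-\epsilon e_k$ gives
$$\mathrm{AR}(f)\ge\max_{t>0}\frac{n-|T|+t|T|}{|T|\sqrt{1+t^2}}\ge\sqrt{1+\Big(\frac{m+1}m\Big)^2}.$$
For $m\le10$ this exceeds $\rho$ by Lemma 9, a contradiction.

### Case (b)

We derive a contradiction by constructing a profile with ratio at least $\rho$.

Call $L$ *available for $k$* if $g_k(\epsilon\mathbf 1_L)=0$ for at least one sign $\epsilon$. Subsets of available sets are available. If $L$ is unavailable, then its complement is available, because
$$g_k(-\mathbf 1_{L^c})=g_k(\mathbf 1_L)-1=0.$$

Take $b,N,\sigma,\tau,\eta$ from Lemma 10. For $\beta\in[0,1]^N$, define the concave function
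$$H(\beta)=\sum_i\Big[(1+\tau)(\beta_i-\sigma)-(\sqrt{\beta_i}-\sqrt\sigma)^2\Big].$$
Bounding the convex function $-\kappa\sqrt{1-s}$ below by its tangent at $\sigma$ gives
$$\sum_i\phi(\beta_i)\ge N\phi(\sigma)+\frac{H(\beta)}{2\sqrt\sigma}.\tag{10}$$

For a set $U$ of $m-b$ agents, let
$$V_k(U)=\{\mathbf 1_B:\ B\subseteq U^c,\ U\cup B\text{ is available for }k\}\subseteq\mathbb R^N.$$
Call $U$ *good for $k$* if $H\ge0$ at some point of $\operatorname{conv}V_k(U)$.

**Lemma 11.** For each $k$, a uniformly random $U$ is good with probability at least $1/3281$.

*Proof.* Fix $U$, and order $U^c$ uniformly at random. Let $B$ be the first $b$ agents and $j$ the next one. Let $E_0$ be the event that $U\cup B$ is available, and let $E_1\subseteq E_0$ be the event that $U\cup B\cup\{j\}$ is available. Write $p_0,p_1$ for their probabilities. We give two sufficient conditions for $U$ to be good.

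*First condition: $1-p_0<1/80$.* We show that $\sigma\mathbf 1$, where $H=0$, lies in the convex hull of the vectors in $V_k(U)$ with exactly $b$ ones.

Otherwise, separation gives weights with $\sum_iw_i=0$ and $\sum_iw_i^2=1$ such that $Z=\sum_{i\in B}w_i$ is negative on $E_0$. We have
$$\mathbb EZ=0,\qquad\mathbb EZ^2\ge\sigma(1-\sigma),\qquad\mathbb EZ^4\le\sigma+3\sigma^2.$$
The last bound uses Hoeffding's theorem [Ho, Theorem 4]: a convex function of a sample sum has no larger mean without replacement than with replacement. By Cauchy–Schwarz and Hölder,
$$\Pr(Z>0)\ge\frac{(\mathbb E|Z|)^2}{4\,\mathbb EZ^2}\ge\frac{(\mathbb EZ^2)^2}{4\,\mathbb EZ^4}\ge\frac{\sigma(1-\sigma)^2}{4(1+3\sigma)}\ge\frac1{80},$$
where we used $4/43<\sigma<1/2$. This contradicts $1-p_0<1/80$.

*Second condition: $1-p_0\le(1+\eta)p_1$.* Since $p_1\le p_0$, this implies $p_0\ge1/(2+\eta)$.

Condition on $E_0$. Select $B\cup\{j\}$ if $E_1$ occurs, and $B$ otherwise. The mean indicator vector $\beta$ of the selected set lies in $\operatorname{conv}V_k(U)$, and
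$$\beta_i-\sigma=\frac{\gamma_i+\alpha_i}{p_0},\qquad\gamma_i=\operatorname{Cov}(\mathbf 1_{E_0},\mathbf 1_{i\in B}),\qquad\alpha_i=\Pr(E_1,\ j=i).$$
Here $\sum_i\gamma_i=0$, $\sum_i\alpha_i=p_1$ and $0\le\alpha_i\le1/N$. The covariance matrix of $\mathbf 1_B$ has largest eigenvalue $\sigma(1-\sigma)N/(N-1)\le\sigma$. Therefore
$$\sum_i\gamma_i^2\le\sigma p_0(1-p_0),\qquad\sum_i\alpha_i^2\le\frac{\sigma p_1}b.$$

We also have
$$(\sqrt{\beta_i}-\sqrt\sigma)^2=\frac{(\gamma_i+\alpha_i)^2}{p_0^2(\sqrt{\beta_i}+\sqrt\sigma)^2}\le\frac{\gamma_i^2+\alpha_i^2/3}{\sigma p_0^2}.$$
Indeed, if $\beta_i<\sigma$, then $|\gamma_i+\alpha_i|\le|\gamma_i|$. If $\beta_i\ge\sigma$, then $(\sqrt{\beta_i}+\sqrt\sigma)^2\ge4\sigma$, and $(\gamma_i+\alpha_i)^2\le4\gamma_i^2+\frac43\alpha_i^2$. Summing and using (8),
$$p_0H(\beta)\ge(1+\tau)p_1-(1-p_0)-\frac{p_1}{3bp_0}\ge p_1\Big(\tau-\eta-\frac{2+\eta}{3b}\Big)\ge0.$$

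*Averaging.* If $U$ is not good, both conditions fail, so
$$1-p_0-p_1\ge\frac{1-p_0}{41}\ge\frac1{3280}.$$
For every $U$ we have $1-p_0-p_1\ge-1$.

When $U$ is random, $U\cup B$ is a uniform $m$-set and $U\cup B\cup\{j\}$ is a uniform $(m+1)$-set. Complements of unavailable sets are available, so $\mathbb E_U(1-p_0-p_1)\le0$. The lemma follows. ∎

Since $d\ge3300n$, some $U$ is good for at least $n\ge N+1$ coordinates. Number $N+1$ of them $1,\dots,N+1$. For each, choose $z_k\in\operatorname{conv}V_k(U)$ with $H(z_k)\ge0$.

Bárány's colorful Carathéodory theorem [B] states that if $N+1$ subsets of $\mathbb R^N$ each contain $0$ in their convex hull, then $0$ is a convex combination of one point from each. Apply it to the sets $V_k(U)-z_k$. We obtain sets $L_k=U\cup B_k$, with $L_k$ available for $k$, and convex weights $q_k$ such that
$$\sum_kq_k\mathbf 1_{B_k}=\sum_kq_kz_k.$$
By concavity, $H\ge0$ at this point. So by (10) and Lemma 10, the vector $s=\sum_kq_k\mathbf 1_{L_k}$ satisfies
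$$\sum_{i=1}^n\phi(s_i)\ge m-b+N\phi(\sigma)=0.$$

We now build the profile. For $k\le N+1$, reverse $e_k$ if necessary so that $g_k(\mathbf 1_{L_k})=0$. Put $o=\sum_k\sqrt{q_k}\,e_k$. If $s_i>0$, let
$$u_i=s_i^{-1/2}\sum_{k:\,i\in L_k}\sqrt{q_k}\,e_k.$$
If $s_i=0$, let $u_i$ be an unused basis vector, a different one for each such agent. In both cases $|u_i|=1$ and $\langle u_i,o\rangle=\sqrt{s_i}$. Set
$$x_i=\Big(\sqrt{s_i}+\frac{\sqrt{1-s_i}}\kappa\Big)u_i.$$

All coordinates of all reports are nonnegative. In coordinate $k\le N+1$, only agents in $L_k$ are positive. In any other coordinate, at most one agent is positive. Hence $f(x)=0$. By the equality case of (7),
$$\sum_i|x_i|-\rho\sum_i|x_i-o|=\sum_i\phi(s_i)\ge0.$$
As $\sum_i|x_i|>0$, this gives $\mathrm{AR}(f)\ge\rho$, a contradiction.

Thus every SP mechanism has ratio at least $\rho$, and CM attains $\rho$ by Lemma 9. ∎

## 6. Proof of Corollary 3

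By Lemma 4, assume that $f$ is normalized.

Suppose first that some pair is not powerless. Use the two-point profile from the start of Section 5, and put $r=(n-2)/2\ge3/2$. For $p=1$ its ratio is $r>\sqrt2$. For $p>1$ and $q=p/(p-1)$, its ratio is $(1+r^{q-1})^{1/q}$, which is at least $2^{1-1/p}$. It is also at least $\sqrt2$, since AM–GM gives
$$1+r^{q-1}\ge7\cdot6^{-6/7}\,(r^{6/7})^{q-1}\ge(\sqrt2)^q.$$
So $\mathrm{AR}_p(f)\ge\mathrm{AR}_p(\mathrm{CM})$, by the bound of [CLW, H].

Otherwise Theorem 2 applies, and we adapt the reflection idea of [GH]. Take any profile $x$, translated so that $\mathrm{CM}(x)=0$. Reflect the coordinates so that the social cost has a subgradient at $0$ with nonpositive entries. Then every point $z\le0$ costs at least as much as $0$.

The sets $L_k=\{i:x_{ik}>0\}$ have size at most $m$. For each $k$, the unavailable $m$-sets pairwise intersect. By the Erdős–Ko–Rado theorem, they form at most a fraction $m/n<1/2$ of all $m$-sets. So some relabeling of the agents makes $L_k$ available for $k$, for both $k=1,2$.

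Orient the axes of $f$ so that $g_k(\mathbf 1_{L_k})=0$, and place the relabeled profile in that frame. The outcome satisfies $z\le0$, so the ratio of $f$ there is at least the ratio of CM at $x$. ∎
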